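\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tr}{^{\mathrm t}}

\begin{document}

\title{A short proof of the parametric Poincar\'e--Perron theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Borcea, Friedland and Shapiro on the projective convergence of products of matrices depending on parameters. It consists in applying one monotonicity inequality to two vectors, and it does not presuppose the case without parameters. The same estimate gives the holomorphic and smooth versions of the theorem. As an application we obtain locally uniform ratio asymptotics for recurrences whose last coefficient is allowed to vanish.
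\end{abstract}

\maketitle

\section{Introduction}

Fix $k\ge2$. The growth of the solutions of a recurrence
\[
f_{n+k}+\alpha_1f_{n+k-1}+\dots+\alpha_kf_n=0
\]
with constant complex coefficients is governed by the roots of the polynomial
\begin{equation}\label{char}
t^k+\alpha_1t^{k-1}+\dots+\alpha_k .
\end{equation}

\begin{definition}
As in \cite{BFS}, a polynomial is \emph{maxmod-generic} if it has a simple root, the \emph{leading root}, whose modulus exceeds that of every other root. We use the same word for a matrix whose characteristic polynomial has this property. We then write $\la_{max}$ for the leading root and $u_{max}$ for a corresponding eigenvector.
\end{definition}

In the maxmod-generic case $f_{n+1}/f_n$ tends to the leading root for all initial data outside a hyperplane. For varying coefficients one has the classical result of Poincar\'e \cite{Po} and Perron \cite{Pe}.

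\begin{theorem}[Poincar\'e--Perron]
Suppose that $\alpha_{i,n}\to\alpha_i$ for $1\le i\le k$ and that the $k$ roots of \eqref{char} have pairwise different moduli. If a solution of
$f_{n+k}+\alpha_{1,n}f_{n+k-1}+\dots+\alpha_{k,n}f_n=0$
is not eventually zero, then $f_{n+1}/f_n$ tends to one of these roots. If no $\alpha_{k,n}$ vanishes, every root occurs in this way.
\end{theorem}

Versions for first order systems can be found in \cite{MN}, \cite{Ko}, \cite{Pi}. We are concerned with the following one, see \cite[Theorem 1.2]{Fr}. A hat denotes the class of a nonzero vector in $\PP^{k-1}$, or of a nonzero $k\times k$ matrix in the projective space $\PP M_k(\C)$.

\begin{theorem}[Friedland]\label{th:Fr}
If invertible complex $k\times k$ matrices $T_n$ tend to a maxmod-generic matrix, then the class of $T_n\cdots T_1$ tends to the class of $u_{max}w\tr$ for some nonzero $w\in\C^k$.
\end{theorem}

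The aim of this note is to give a simple proof of its parametric form, which is the main result of \cite{BFS} (Theorem 5 there).

\begin{theorem}[Borcea--Friedland--Shapiro]\label{th:main}
Let $\D\subset\R^d$, and let $T_n:\D\to{\rm GL}_k(\C)$ be continuous maps which converge, uniformly on compact subsets of $\D$, to a map $T:\D\to M_k(\C)$. Suppose that every $T(x)$ is maxmod-generic, and put $\Pi_n(x)=T_n(x)\cdots T_1(x)$. Then there is a continuous map $\hat w:\D\to\PP^{k-1}$ such that, for each $x\in\D$, the class of $\Pi_n(x)$ tends to the class of $u_{max}(x)w(x)\tr$. In particular, the line spanned by $\Pi_n(x)z$ tends to $\hat u_{max}(x)$ whenever $w(x)\tr z\ne0$.
\end{theorem}

\begin{remark}
The proof in \cite{BFS} takes Theorem~\ref{th:Fr} as an input. It then groups the factors into long blocks, which are close to a matrix of rank one, and shows that these blocks contract a ball in the Fubini--Study metric. Results of a related kind belong to several general theories: block decomposition of matrix sequences \cite{Ko}, exponential dichotomies \cite{Co}, \cite{PS}, and contraction of cones \cite{Rue}, \cite{Rug}.

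The proof below uses the Jordan form, the triangle inequality and the Cauchy criterion. It needs no contraction of a projective metric, no fixed point theorem and no perturbation theory of eigenvectors. Theorem~\ref{th:Fr} is recovered by taking $\D$ to be a point.
\end{remark}

\begin{remark}
The individual ingredients are old. Comparing the coordinates of a solution in an eigenbasis goes back to \cite{Po}. Indefinite Lyapunov functions, such as our $V$, are a standard tool in the theory of dichotomies, see \cite{Co}, and $\{V\ge0\}$ is the usual invariant cone. The vector $w$ is approximated by a row of the product already in \cite{BFS}. Proving that approximate slow subspaces form a Cauchy sequence, by following one of their vectors, is familiar from \cite{Ra} and \cite[\S2]{BG}. Our contribution is to combine these ideas in the single estimate \eqref{key}, which gives convergence and dependence on parameters together.
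\end{remark}

The next statement includes the analytic and smooth versions of Theorem~\ref{th:main}, which are stated in a remark in \cite{BFS}.

\begin{theorem}\label{th:reg}
In the setting of Theorem~\ref{th:main} the following holds.
\begin{enumerate}
\item[(i)] The convergence in $\PP M_k(\C)$ is uniform on compact subsets of $\D$.
\item[(ii)] If $\D$ is open in $\C^d$ and the $T_n$ are holomorphic, then $\hat w$ is holomorphic.
\item[(iii)] Let $\D$ be open in $\R^d$ and let the $T_n$ be of class $C^s$, $1\le s\le\infty$. If each partial derivative of order at most $s$ is bounded on compact sets uniformly in $n$ (for instance, if it converges uniformly on them), then $\hat w$ is of class $C^s$.
\end{enumerate}
\end{theorem}

Finally, let $\Omega\subset\R^d$ be open, and let continuous functions $\phi_{i,n}$ on $\Omega$ converge to $\phi_i$ uniformly on compact sets, $1\le i\le k$. Starting from continuous $f_0,\dots,f_{k-1}$, define
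\[
f_{n+k}(x)=-\sum_{i=1}^k\phi_{i,n}(x)f_{n+k-i}(x),\qquad n\ge0 .
\]
Let $\Xi$ be the set where $t^k+\phi_1(x)t^{k-1}+\dots+\phi_k(x)$ is not maxmod-generic, and let $\Psi(x)$ be the leading root for $x\notin\Xi$. Let $\Sigma$ be the set of $x\in\Omega\setminus\Xi$ at which it is not true that $f_{n+1}(x)/f_n(x)\to\Psi(x)$.

\begin{theorem}\label{th:rec}
Locally in $\Omega\setminus\Xi$, the set $\Sigma$ is the zero set of one continuous function, which is holomorphic if the data are. Moreover, $f_{n+1}/f_n\to\Psi$ uniformly on compact subsets of $\Omega\setminus(\Xi\cup\Sigma)$.
\end{theorem}

In \cite[Theorem 6]{BFS} this convergence is obtained for nowhere vanishing $\phi_{k,n}$, and \cite[\S5.2]{BFS} asks for weaker conditions. By Theorem~\ref{th:rec} the condition can be omitted.

The proof of Theorem~\ref{th:main} occupies \S2 and depends on nothing outside that section. Theorems~\ref{th:reg} and~\ref{th:rec} are derived in \S3, and \S4 contains two examples.

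\section{Proving the parametric theorem}

For $z\in\C^k$ write $z=(z_1,z')$ with $z'\in\C^{k-1}$, and put $e=(1,0,\dots,0)\tr$. Vectors carry the $\ell^1$-norm and matrices the induced operator norm. Set
\[
V(z)=|z_1|-\|z'\| .
\]
Then $V(z)\le|z_1|\le\|z\|$ and $|V(z)-V(y)|\le\|z-y\|$. For $\eps>0$ consider a block diagonal matrix
\begin{equation}\label{normal}
A=\begin{pmatrix}\la&0\\0&S\end{pmatrix},\qquad |\la|\ge1+2\eps,\qquad\|S\|\le1-2\eps .
\end{equation}

\begin{lemma}\label{lem}
Suppose that $\|A_n-A\|\le\eps$ for all $n\ge1$. Let $p_n$ be the upper left entry of $P_n=A_n\cdots A_1$, where $P_0=I$. Then $|p_n|\ge(1+\eps)^n$. The first column $u_n$ and the first row $v_n\tr$ of $P_n/p_n$ satisfy $\|u_n\|\le2$ and
\begin{equation}\label{key}
\Bigl\|\frac{P_n}{p_n}-u_nv_m\tr\Bigr\|\le\frac1{\eps|p_n|}\qquad\text{for all }m>n .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{normal} we have $V(Az)\ge V(z)+2\eps\|z\|$. Since $\|A_nz-Az\|\le\eps\|z\|$,
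\begin{equation}\label{mono}
V(A_nz)\ge V(z)+\eps\|z\|\qquad\text{for all }z\in\C^k .
\end{equation}

First follow the vector $e$. As $\|z\|\ge V(z)$, inequality \eqref{mono} gives
\[
|p_n|\ge V(P_ne)\ge(1+\eps)^n .
\]
In particular $V(u_n)>0$, that is, $\|u_n'\|<1$. Hence $\|u_n\|\le2$.

Next, for any $z\in\C^k$, follow the vector $y=z-(v_m\tr z)e$. The first coordinate of $P_my$ is zero and $y'=z'$. Thus $V(P_my)\le0$ and $V(y)\ge-\|z\|$. Summing \eqref{mono} along the orbit of $y$, we get
\[
\eps\sum_{n<m}\|P_ny\|\le V(P_my)-V(y)\le\|z\| .
\]
Since $P_ny=(P_n-p_nu_nv_m\tr)z$, this proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $x_0\in\D$. We may divide all matrices by one constant $\rho>0$ and conjugate them by one constant matrix. Choose $\rho$ strictly between $|\la_{max}(x_0)|$ and the moduli of the other eigenvalues of $T(x_0)$, and pass to a Jordan basis, rescaled to make the off-diagonal entries small. Then $A=T(x_0)$ has the form \eqref{normal} for some $\eps>0$, and $u_{max}(x_0)=e$.

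A convergent sequence together with its limit is a compact set. The hypothesis therefore implies that $T_n(x)\to A$ as $(n,x)\to(\infty,x_0)$, the value $x=x_0$ being allowed. So there are $N$ and a neighbourhood $U$ of $x_0$ in $\D$ such that Lemma~\ref{lem} applies to $A_n=T_{N+n}(x)$ for every $x\in U$.

\smallskip
\emph{Rows.} The first row of the matrix in \eqref{key} is $v_n\tr-v_m\tr$. Hence the continuous functions $v_n(x)$ converge uniformly on $U$ to a continuous function $v(x)$, whose first coordinate is $1$. The row $\ell(x)=v(x)\tr\,\Pi_N(x)$ is continuous, and it is nonzero because $\Pi_N(x)$ is invertible. Letting $m\to\infty$ in \eqref{key} and multiplying by $\Pi_N(x)$ on the right, we obtain
\begin{equation}\label{approx}
\Bigl\|\frac{\Pi_{N+n}(x)}{p_n(x)}-u_n(x)\ell(x)\Bigr\|\le\frac{\|\Pi_N(x)\|}{\eps|p_n(x)|}\le\frac{\|\Pi_N(x)\|}{\eps(1+\eps)^n},\qquad x\in U .
\end{equation}

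\smallskip
\emph{Columns.} The vector $A_nu_{n-1}$ differs from $(\la,Su_{n-1}')$ by at most $2\|A_n-A\|\le2\eps$ in norm. So its first coordinate has modulus at least $1$. Dividing by this coordinate gives $u_n$, whence
\[
\|u_n'\|\le(1-2\eps)\|u_{n-1}'\|+2\|A_n-A\| .
\]
The upper limit $L\le1$ of $\|u_n'(x)\|$ as $(n,x)\to(\infty,x_0)$ thus satisfies $L\le(1-2\eps)L$. Therefore $L=0$, and \eqref{approx} yields
\begin{equation}\label{joint}
\frac{\Pi_{N+n}(x)}{p_n(x)}\longrightarrow e\,\ell(x_0)\qquad\text{as }(n,x)\to(\infty,x_0).
\end{equation}

\smallskip
Since $x_0$ was arbitrary, at every $x\in\D$ the class of $\Pi_n(x)$ tends to the class of a nonzero matrix $u_{max}(x)w(x)\tr$, and this defines $\hat w(x)$. For $x\in U$, \eqref{approx} shows that the sequence $\Pi_{N+n}(x)/p_n(x)$ is bounded and that each of its limit points has first row $\ell(x)\neq0$. Such a limit point is a multiple of $u_{max}(x)w(x)\tr$. Hence $\hat w(x)$ is the class of $\ell(x)\tr$ throughout $U$, and $\hat w$ is continuous.
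\end{proof}

\section{Proving the supplementary results}

We keep the notation of \S2.

\begin{proof}[Proof of Theorem~\ref{th:reg}]
(i) Suppose that maps $h_n$ with values in a metric space satisfy $h_n(x)\to h(x_0)$ as $(n,x)\to(\infty,x_0)$, for every $x_0$. Given $\eta>0$, each $x_0$ has a neighbourhood on which $h_n$ for all large $n$, and hence also $h$, stay within $\eta$ of $h(x_0)$. A compact set is covered by finitely many of these neighbourhoods, so $h_n\to h$ uniformly on it. By \eqref{joint} this applies to $h_n=\hat\Pi_n$.

(ii) The functions $v_n$ are holomorphic and converge uniformly on $U$. Thus $v$ and $\ell$ are holomorphic.

(iii) Choose $N$ and a relatively compact open $U$ so that $\|A_n(x)-A\|\le\eps/2$ for $x\in U$ and all $n$. Regard $v_{n+1}-v_n$ as a function of the entries of $A_1,\dots,A_{n+1}$. By Lemma~\ref{lem} it is holomorphic on the domain where all $\|A_j-A\|<\eps$, and its coordinates are bounded there by $\eps^{-1}(1+\eps)^{-n}$. This domain contains the polydisc of radius $\eps/(3k)$ about $(A_1(x),\dots,A_{n+1}(x))$. By Cauchy's inequalities, every partial derivative of order $l$ at that point is at most $C_l(1+\eps)^{-n}$, with $C_l$ independent of $n$ and $x$.

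By the chain rule, a derivative of $v_{n+1}(x)-v_n(x)$ of order $l\le s$ in $x$ is a sum of $O(n^l)$ terms. Each of them is one of the above derivatives times at most $l$ derivatives of entries of the $A_j(x)$, and the latter are uniformly bounded on $U$. The sum is therefore $O(n^l(1+\eps)^{-n})$. So the series $\sum(v_{n+1}-v_n)$ may be differentiated term by term, and $v$ and $\ell$ are of class $C^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rec}]
Put $F_n=(f_n,\dots,f_{n+k-1})\tr$. Then $F_n=T_nF_{n-1}$, where $T_n$ is the companion matrix with last row $-(\phi_{k,n-1},\dots,\phi_{1,n-1})$. On $\D=\Omega\setminus\Xi$ the limit matrix is maxmod-generic, with $u_{max}=(1,\Psi,\dots,\Psi^{k-1})\tr$. In \S2 invertibility served only to ensure that $\ell\ne0$, so \eqref{approx} and \eqref{joint} remain valid.

Fix $x_0\in\D$, let $\rho$ be as in \S2, and let $g(x)$ be the product of the row $\ell(x)$ with the vector $F_0(x)$ written in the basis chosen there. This function is continuous on $U$, and holomorphic if the data are. Since $|p_n|\to\infty$ and $u_n$ has first coordinate $1$, the first inequality in \eqref{approx} shows that, for $x\in U$,
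\begin{equation}\label{slow}
g(x)=0\iff\text{the sequence }\rho^{-n}F_n(x)\text{ is bounded}.
\end{equation}
If $g(x_0)\ne0$, then \eqref{joint} gives
\begin{equation}\label{ratio}
f_{n+1}(x)/f_n(x)\to\Psi(x_0)\qquad\text{as }(n,x)\to(\infty,x_0).
\end{equation}

Shrink $U$ so that the circle $|t|=\rho$ separates $\Psi(x)$ from the other roots for every $x\in U$. If $g(x)=0$, then $f_n(x)=O(\rho^n)$, so the ratio cannot tend to $\Psi(x)$, and $x\in\Sigma$. If $g(x)\ne0$, repeat the construction with base point $x$ and the same $\rho$. By \eqref{slow} the new function $g$ is again nonzero at $x$, so $x\notin\Sigma$ by \eqref{ratio}. Hence $\Sigma\cap U=\{g=0\}$. Consequently \eqref{ratio} holds at every $x_0\in\D\setminus\Sigma$, and uniformity on compact sets follows as in Theorem~\ref{th:reg}(i).
\end{proof}

\section{Related topics and examples}

Let $b_n\to0$ uniformly on compact sets, and take
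\[
T_n(x)=\begin{pmatrix}1&b_n(x)\\0&1/2\end{pmatrix}.
\]
Multiplying out gives $w=(1,\beta)\tr$ with $\beta(x)=\sum_{n\ge1}2^{1-n}b_n(x)$. Two choices of $b_n$ show the limits of Theorem~\ref{th:reg}.

\subsection{} In part (ii), holomorphy cannot be replaced by real analyticity. For $b_n(x)=n^{-1}\cos(4^nx)$ on $\R$, the Fourier cosine coefficient of $\beta$ at frequency $4^n$ is $2^{1-n}/n$. This is not $O(4^{-n})$, so $\beta$ is not of class $C^1$. The analytic category in \cite{BFS} must therefore be understood in the complex sense, and some control of derivatives is needed in part (iii).

\subsection{} The map $\hat w$ need not be algebraic when the entries of the $T_n$ are rational functions of bounded degree, cf.\ \cite[\S5.1]{BFS}. For $b_n(x)=1/(x-n)$ on $\C\setminus\{1,2,\dots\}$, the function $\beta$ has a pole at every positive integer.

\end{document}
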